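\documentclass[11pt,a4paper,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\e}{\varepsilon}
\newcommand{\ly}{\langle y\rangle}
\DeclareMathOperator{\osc}{osc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\noindent
Partial Differential Equations/Équations aux dérivées partielles

\vskip1cm

\noindent
{\Large\bf Sharp thresholds between the asymptotic profiles of zero-mass
solutions to convection-diffusion equations}

\bigskip\hrule\medskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.}
We classify the large time behavior of zero-mass solutions to
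$u_t-u_{xx}+(|u|^q)_x=0$, $1<q<2$, with no condition on the size of the
initial datum or on the sign of its primitive. For $3/2<q<2$, the asymptotic
profile is a multiple of the derivative of the heat kernel, one particular
self-similar solution, or an $N$-wave. The second case occurs exactly on the
boundary of an open convex set of data. The same holds in every dimension for
the associated viscous Hamilton-Jacobi equation. For $q\le3/2$ and localized
data we obtain analogous trichotomies. In particular, when $q<3/2$, each
solution converges either to an $N$-wave or to a single self-similar solution,
and very singular solutions which change sign appear when $q<4/3$.

\medskip\hrule\medskip

\noindent
{\large\bf Seuils entre les profils asymptotiques des solutions de masse nulle
d'équations de convection-diffusion}

\medskip

{\bf Résumé.} Nous classons, pour $1<q<2$, les comportements en temps grand des
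solutions de masse nulle de $u_t-u_{xx}+(|u|^q)_x=0$, sans hypothèse de taille
sur la donnée ni de signe sur sa primitive. Trois régimes se présentent. Le
régime intermédiaire occupe exactement le bord d'un ouvert convexe de données.

\medskip\hrule

\section{Introduction}

Consider the Cauchy problem
\begin{equation}\label{eq}
u_t-u_{xx}+(|u|^q)_x=0\quad\text{in }\RR\times(0,\infty),\qquad u(0)=u_0,
\end{equation}
for data such that
\begin{equation}\label{as}
u_0\in L^1(\RR,(1+|x|)\,dx)\cap W^{1,\infty}(\RR),\qquad \int_\RR u_0\,dx=0 .
\end{equation}
For non-zero mass, the exponent $q$ decides whether diffusion or convection
prevails \cite{EZ,EVZ,Kim}. For zero mass, the answer depends on the datum as
well. As in \cite{BKL1}, we work with the primitive
$U(x,t)=\int_{-\infty}^xu(y,t)\,dy$, which solves the case $d=1$ of
\begin{equation}\label{hj}
U_t-\Delta U+|\nabla U|^q=0\quad\text{in }\RR^d\times(0,\infty),\qquad U(0)=U_0 .
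\end{equation}
Let $G$ be the heat kernel, $\langle x\rangle=(1+|x|^2)^{1/2}$, and
\[
a=\frac{2-q}{q-1},\qquad q_*=\frac{d+2}{d+1},\qquad
X=\Big\{h\in C(\RR^d):\ \lim_{|x|\to\infty}|x|^ah(x)=0\Big\},
\]
with $\|h\|_X=\|\langle\cdot\rangle^ah\|_\infty$. Then $a<d$ if and only if
$q>q_*$. A solution $\Phi(x,t)=t^{-a/2}\Phi(xt^{-1/2},1)$ of the equation in
\eqref{hj} with $\Phi(1)\in X$ will be called a \emph{localized self-similar
solution}. Under \eqref{as} we have $U_0\in L^1(\RR)$,
$\int U_0=-\int xu_0$ and $xU_0(x)\to0$ at infinity. So $U_0\in X$
automatically when $q\ge3/2$.

Benachour, Karch and Laurençot \cite{BKL1,BKL2} treated primitives of one sign.
For $U_0\ge0$, the solution behaves like a multiple of $G$ if $q>q_*$, and like
the very singular solution $W$ of \cite{BL,BKoL,QW} if $q<q_*$ and $U_0\in X$.
For $q=q_*$, Gallay and Laurençot \cite{GL} found a logarithmic correction to
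$G$. For $U_0\le0$ and $q<2$, it is shown in \cite{BKL1,BKL2} that large data
lead to $N$-waves, and that small data are diffusive if $q>q_*$. The conjecture
of \cite{BKL1} that no size condition is needed when $q<q_*$ follows from
Gilding's work \cite{Gi}; see also the account in \cite{La}. For $q_*<q<2$,
Ben-Artzi, Souplet and Weissler \cite{BSW} constructed a negative localized
self-similar solution. When $U_0$ changes sign, diffusive behavior of $u$ is
known for $q>2$, and for small data when $3/2<q\le2$; see Karch and Schonbek
\cite{KS} and the recent work of Huang and Kusaba \cite{HK}. The case $q=2$ is
explicit by the Hopf-Cole transformation.

To our knowledge, these results leave open, for $1<q<2$, the behavior of data of
intermediate size, the uniqueness and the role of the solution of \cite{BSW},
and the behavior of general sign-changing $U_0$. We show that each datum is of
exactly one of three types. For \eqref{eq}--\eqref{as} the profiles of $u$ are
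as follows.
\begin{center}
\begin{tabular}{c|c|c|c}
 & type (A) & type (B) & type (H)\\ \hline
$3/2<q<2$ & $I_\infty G_x$ & $V_x$, with $V<0$ unique & $N$-wave\\
$q=3/2$ & $M_*(\ln t)^{-2}G_x$ & $\|u(t)\|_1=O(t^{-1/2-\kappa})$ & $N$-wave\\
$1<q<3/2$ & $W_x$ & $\Phi_x$, with $\Phi$ zero or sign-changing & $N$-wave
\end{tabular}
\end{center}
The first line needs nothing beyond \eqref{as}. The second assumes
$\int|x|^\nu|U_0|<\infty$ for some $\nu>0$. The third assumes $U_0\in X$, as in
\cite{BKL1}. Except for the convergence to $\Phi$, everything is proved for
\eqref{hj} in any dimension. We also show that the transition is \emph{sharp}
in a suitable space of data, by which we mean:
\begin{itemize}
\item[(S1)] the data of type (A) form an open convex set, whose boundary is the
set of data of type (B);
\item[(S2)] two distinct data of type (B) are never ordered;
\item[(S3)] if $\inf U_0<0$ and, in case $q\le q_*$, also $\int U_0>0$, then
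there is $\lambda_*\in(0,\infty)$ such that $\lambda U_0$ is of type (A) for
$0<\lambda<\lambda_*$, of type (B) for $\lambda=\lambda_*$, and of type (H) for
$\lambda>\lambda_*$.
\end{itemize}
The first line of the table resembles Kawanago's trichotomy for
$u_t=\Delta u+u^p$ \cite{Ka,PQ}. The use of convexity to describe a threshold
goes back to Lions \cite{Li}.

\medskip

Throughout, $1<q<2$. Convergence is measured by
\[
|U|_{p,t}=t^{-d/(2p)}\big(\|U(t)\|_p+t^{1/2}\|\nabla U(t)\|_p\big),
\]
whose second term concerns $u$ when $d=1$. In the proofs we set $v=-U$,
$g=-U_0$ and $H(\xi)=|\xi|^q$, so that
\begin{equation}\label{v}
v_t=\Delta v+H(\nabla v),\qquad v(0)=g .
\end{equation}
By \cite{GGK}, problem \eqref{v} has a unique bounded classical solution for
each bounded continuous $g$, the comparison principle holds, and
\begin{equation}\label{grad}
\|\nabla v(t)\|_\infty\le C\min\big\{t^{-1/2}\osc g,\ (t^{-1}\osc g)^{1/q}\big\}.
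\end{equation}
Hence the flow is an $L^\infty$-contraction and does not increase Lipschitz
constants. The map $g\mapsto v(x,t)$ is convex, since a convex combination of
solutions is a supersolution.

\begin{lemma}\label{short}
Let $Y$ have the norm $\|\langle\cdot\rangle^\beta h\|_p$, with $\beta\ge0$ and
$p\in\{1,\infty\}$, or be the intersection of two such spaces. Let $z$ be the
difference of two solutions whose data are bounded by $K\le K_0$, and assume
$z(0)\in Y$. Then $\tilde z(t)=z(t)-e^{t\Delta}z(0)$ satisfies
\[
\|\tilde z(t)\|_Y+t^{1/2}\|\nabla\tilde z(t)\|_Y\le C(Y,T,K_0)\,K^{1-1/q}\|z(0)\|_Y,
\qquad 0<t\le T.
\]
\end{lemma}

\begin{proof}
We have $z_t=\Delta z+b\cdot\nabla z$ with $|b|\le C(K/t)^{1-1/q}$, and
$t^{1/2}\nabla z$ is bounded, by \eqref{grad}. Moreover
$\|e^{t\Delta}h\|_Y+t^{1/2}\|\nabla e^{t\Delta}h\|_Y\le C\|h\|_Y$ for $t\le T$.
Iterate the Duhamel formula. Since $1-1/q<1/2$, the remainders tend to zero in
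$L^\infty$ and the series converges in $Y$, with the stated bound.
\end{proof}

By density, the flow preserves $X$ and $C_0(\RR^d)$. The Duhamel formula also
gives
\begin{equation}\label{mass}
v(t)\ge e^{(t-\tau)\Delta}v(\tau)\quad(t\ge\tau),\qquad
\int v(t)=\int g+\int_0^t\!\!\int|\nabla v|^q\quad\text{if }g\in L^1 .
\end{equation}

\section{Hyperbolic-dominated case}

For $g\in C_0(\RR^d)$, the function $M(t)=\sup v(t)=-\inf U(t)$ is nonnegative
and nonincreasing. Let $\sigma=\sigma(g)$ be its limit. The datum is of
\emph{type} (H) if $\sigma>0$. With $q'=q/(q-1)$ and $c_q=(q-1)q^{-q'}$, put
\[
Z_\sigma(x,t)=\big(\sigma-c_q|x|^{q'}t^{1-q'}\big)_+ .
\]
For $d=1$, the function $N_{\sigma,\sigma}=-\partial_xZ_\sigma$ is the $N$-wave
with two lobes of mass $\sigma$.

\begin{theorem}\label{thH}
Let $U_0\in C_0(\RR^d)$.
\begin{itemize}
\item[(i)] $\|U(t)+Z_\sigma(t)\|_\infty\to0$ as $t\to\infty$. If $d=1$ and
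\eqref{as} holds, then
\[
\lim_{t\to\infty}t^{(1-1/p)/q}\|u(t)-N_{\sigma,\sigma}(t)\|_p=0,\qquad 1\le p<\infty .
\]
\item[(ii)] If $\sigma=0$ and $U_0\in X$, then $\|U(t)\|_\infty=O(t^{-a/2})$.
\item[(iii)] If $q\le q_*$ and $U_0\in L^1$, then $\sigma>0$ if and only if
$\int U(t)<0$ for some $t\ge0$. This is the case whenever $U_0\not\equiv0$ and
$\int U_0\le0$.
\item[(iv)] If $\inf U_0<0$, then $\lambda U_0$ is of type (H) for large $\lambda$.
\end{itemize}
\end{theorem}

For $U_0\le0$, parts (i), (iii) and (iv) are essentially contained in
\cite{BKL2,Gi,Kim}. Part (iii) replaces this sign condition by a condition on
one moment: for $q\le3/2$, every nonzero $u_0$ satisfying \eqref{as} and
$\int xu_0\ge0$ produces an $N$-wave. Part (ii) is the gap on which the rest of
the paper is based. The proof sums the vanishing viscosity estimate of Crandall
and Lions \cite{CL} over dyadic time intervals.

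\begin{proof}
Let $Q_th(x)=\sup_y\{h(y)-c_q|x-y|^{q'}t^{1-q'}\}$ be the Hopf-Lax semigroup of
$h_t=H(\nabla h)$. It is an $L^\infty$-contraction and preserves the supremum.
If $L=\|\nabla v(\tau)\|_\infty$, then
\begin{equation}\label{cl}
\|v(\tau+t)-Q_tv(\tau)\|_\infty\le L\sqrt{2dt}.
\end{equation}
Indeed, let $h(t)=Q_tv(\tau)$ and
$h_\delta(x,t)=\inf_y\{h(x+y,t)+|y|^2/(2\delta)\}$. This is a viscosity
supersolution of the first order equation, with $D^2h_\delta\le I/\delta$ and
$h-\delta L^2/2\le h_\delta\le h$. So $h_\delta+\delta L^2/2+td/\delta$ is a
supersolution of \eqref{v} and lies above $v(\tau+\cdot)$. The sup-convolution
gives the opposite bound, and we optimize in $\delta$.

Apply \eqref{cl} on the intervals $[2^j\tau,2^{j+1}\tau]$, bounding $L$ by
\eqref{grad} started at time $\tau/2$. Since $q<2$, the errors are summable:
\begin{equation}\label{key}
\sup_{t\ge\tau}\|v(t)-Q_{t-\tau}v(\tau)\|_\infty\le
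\e(\tau):=C\big(\osc v(\tau/2)\big)^{1/q}\tau^{1/2-1/q}.
\end{equation}
In particular,
\begin{equation}\label{key2}
M(\tau)\le\sigma+\e(\tau).
\end{equation}

(i) Let $h\in C_0$ have supremum $m$. Given $\delta>0$, choose $R$ such that
$|h|\le\delta$ outside $B_R$ and $\max_{B_R}h\ge m-\delta$. Then $Q_th\ge h$ and
\[
m-\delta-c_q(|x|+R)^{q'}t^{1-q'}\le Q_th\le
\max\{\delta,\ m-c_q(|x|-R)_+^{q'}t^{1-q'}\}.
\]
Thus $\|Q_th-Z_m(t)\|_\infty\to0$. By \eqref{key} and \eqref{key2},
$\limsup_{t\to\infty}\|v(t)-Z_\sigma(t)\|_\infty\le2\e(\tau)$, and we let
$\tau\to\infty$.

Now let $d=1$, so that $\|u(t)\|_\infty\le Ct^{-1/q}$. Differentiate \eqref{eq},
after regularizing $H$, and use $H''(\xi)=q(q-1)|\xi|^{q-2}$. The maximum
principle on $(t/2,t)$ gives the Oleinik estimate
$u_x(t)\le C\|u(t/2)\|_\infty^{2-q}/t\le Ct^{-2/q}$ of \cite{Kim,BKL1}. The
functions $y\mapsto U(t^{1/q}y,t)$ are thus uniformly Lipschitz and semiconcave.
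They converge uniformly, so their derivatives converge in $L^p_{\rm loc}$.
Finally, Kato's inequality, a cut-off at scale $Rt^{1/q}$ and the bound
$\|u(t)\|_1\le\|u_0\|_1$ give
\[
\int_{|x|>2Rt^{1/q}}|u(t)|\le\int_{|x|>Rt^{1/q}}|u_0|+CR^{-2}t^{1-2/q}+CR^{-1}.
\]
This controls the tails and proves (i).

(ii) Let $D=1+t+|x|^2$, $\theta=|x|D^{-1/2}$ and $\bar U=\gamma D^{-a/2}$. Since
$q(a+1)=a+2$,
\[
\bar U_t-\Delta\bar U+|\nabla\bar U|^q
=a\gamma D^{-a/2-1}\big[d-\tfrac12-(a+2)\theta^2+(a\gamma)^{q-1}\theta^q\big]\ge0
\]
if $(a\gamma)^{q-1}\ge a+2$. Take such a $\gamma$ with
$g\ge-\gamma\langle x\rangle^{-a}$. Then $v\ge-\gamma(1+t)^{-a/2}$. If $\sigma=0$,
then \eqref{key2} shows that $A(t)=t^{a/2}M(t)$ satisfies
$A(t)\le C(A(t/2)+\gamma)^{1/q}$. Taking the supremum over $(0,T)$ and using
$q>1$, we get
\begin{equation}\label{apriori}
\|v(t)\|_\infty\le C(\gamma)\,t^{-a/2},\qquad t>0 .
\end{equation}

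(iii) By \eqref{mass}, $\int v_-(t)\le\|g\|_1$. If $\sigma>0$, then
$\int v(t)\to\infty$ by (i). Conversely, suppose that $\int v(t_0)>0$ and
$\sigma=0$. We have $v\ge-Ct^{-d/2}$, so \eqref{key2} shows that
$A(t)=t^{d/2}M(t)$ satisfies
\[
A(t)\le C(A(t/2)+1)^{1/q}\,t^{-(a-d)(q-1)/(2q)} .
\]
Hence $A$ is bounded for large $t$, and tends to zero if $q<q_*$. By
\eqref{mass}, $(4\pi)^{d/2}\liminf A\ge\int v(\tau)$ for every $\tau$. This is a
contradiction if $q<q_*$.

If $q=q_*$, it shows that $\int v(\tau)$ is bounded. Therefore $\|v(t)\|_1\le C$
and $\nabla v\in L^q(\RR^d\times(0,\infty))$. For large $t$, the function
$h(y)=t^{d/2}v(t^{1/2}y,t)$ satisfies $\|h\|_1\le C$ and, by \eqref{mass},
$\|h\|_q\ge c>0$. The Gagliardo-Nirenberg inequality gives
$t\|\nabla v(t)\|_q^q=\|\nabla h\|_q^q\ge c'>0$, again a contradiction. The last
assertion of (iii) follows from \eqref{mass}.

(iv) For Lipschitz $g$, \eqref{cl} and \eqref{key2} give
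\[
\sigma(\lambda g)\ge\lambda\big(\sup g-\sqrt{2d\tau}\,\|\nabla g\|_\infty\big)
-C(g)\lambda^{1/q}\tau^{1/2-1/q}.
\]
Thus $\sigma(\lambda g)/\lambda\to\sup g$. This extends to $g\in C_0$ by
contraction.
\end{proof}

\section{Solutions with self-similar decay}

The set $\cK=\{g\in X:\sigma(g)=0\}$ is closed and convex. With $g$, it contains
every $h\le g$ in $X$. We now identify its interior. Set $s=\ln(1+t)$ and
$w(y,s)=(1+t)^{a/2}v(y\sqrt{1+t},t)$. Then
\begin{equation}\label{w}
w_s=\cL w+H(\nabla w),\qquad \cL=\Delta+\frac y2\cdot\nabla+\frac a2 .
\end{equation}
We write $w(s)=S_sg$. By Theorem~\ref{thH}(ii), $g\in\cK$ if and only if $w$ is
bounded. Lemma~\ref{short} applies to $S_s$ and to the semigroup
\begin{equation}\label{semi}
e^{s\cL}h(y)=e^{(a-d)s/2}\int G(y-e^{-s/2}x,1-e^{-s})\,h(x)\,dx .
\end{equation}
With $G_1=G(\cdot,1)$ we have $\cL G_1=\frac{a-d}2G_1$.

For a drift with $|b|\le B$, let $\cL_b=\cL+b\cdot\nabla$. Then
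\begin{equation}\label{power}
\cL_b\ly^{-\beta}=\tfrac{a-\beta}2\ly^{-\beta}+O(\ly^{-\beta-1}).
\end{equation}
Put $\Gamma=\ly^{-a}+\ly^{-a-1/2}$ and $E=e^{-|y|^2/5}$. There is $R(B)$ such
that
\begin{equation}\label{barrier}
\cL_b\Gamma\le-\tfrac18\ly^{-a-1/2},\qquad \cL_bE\le-E\qquad\text{for }|y|\ge R(B).
\end{equation}

\begin{lemma}\label{compact}
Let $g\in\cK$. Then $\{w(s):s\ge1\}$ is relatively compact in $X$, and its set of
limit points $\omega(g)$ is compact and connected. Through each element of
$\omega(g)$ passes a solution $\tilde w$ of \eqref{w}, defined for all $s\in\RR$,
with values in $\omega(g)$ and such that
\begin{equation}\label{gauss}
|\tilde w|+|\nabla\tilde w|+|D^2\tilde w|+|\tilde w_s|\le Ce^{-|y|^2/6}.
\end{equation}
The constant depends on $g$ only through the number $\gamma$ in \eqref{apriori}.
\end{lemma}

\begin{proof}
By \eqref{apriori} and \eqref{grad}, $|w|+|\nabla w|\le C$ for $s\ge1$. So
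$w_s=\cL_bw$ with the bounded drift $b=|\nabla w|^{q-2}\nabla w$. For each
$\e>0$, \eqref{barrier} and the maximum principle in $\{|y|>R\}$ give
\[
|w(y,s)|\le CE+\e\Gamma+C_\e e^{-s}E,\qquad s\ge1 .
\]
Together with interior estimates, this gives compactness in $X$, and the
translates $w(s_n+\cdot)$ converge along subsequences in $C^{2,1}_{\rm loc}$. The
limits satisfy $|\tilde w|\le CE$. In the original variables they solve a linear
equation with bounded, uniformly Hölder continuous drift on $1/2\le t\le1$.
Schauder estimates on balls of radius one then give \eqref{gauss}.
\end{proof}

In the rest of this section $q\ne q_*$. For $q<q_*$ we use the following result
\cite{BL,BKoL,BKL2}: the very singular solution $W$ is a positive, radial,
localized self-similar solution, and $t^{a/2}\|U(t)-W(t)\|_\infty\to0$ for every
nonzero $U_0\ge0$ in $X$. (The Lipschitz assumption of \cite{BKL2} is met by
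$U(1)$.) Define
\[
f_-=0\ \text{ if }q>q_*,\qquad f_-=-W(\cdot,1)\ \text{ if }q<q_*,\qquad
\cD=\{g\in X:\ S_sg\to f_-\text{ in }X\}.
\]
By Lemma~\ref{compact}, $f_-$ satisfies \eqref{gauss}. Moreover,
\begin{equation}\label{above}
h\ge f_-\qquad\text{for all }g\in\cK\text{ and }h\in\omega(g).
\end{equation}
If $q<q_*$, this follows by comparison with the datum $-|g|-G_1$. If $q>q_*$, use
$w(s)\ge e^{s\cL}g$. The right-hand side tends to zero uniformly, because $a<d$
and $|g|$ is bounded by $\e|x|^{-a}$ plus an integrable function.

\begin{lemma}\label{stable}
The set $\cD$ contains a neighborhood of $f_-$ in $X$. Hence $\cD$ is open, and
$f_-\notin\omega(g)$ for $g\in\cK\setminus\cD$.
\end{lemma}

\begin{proof}
Let $b=\nabla H(\nabla f_-)$. If $q>q_*$, take $\phi=G_1$, so that
$\cL_b\phi<0$. If $q<q_*$, take $\phi=-f_-$, so that
$\cL_b\phi=-(q-1)|\nabla\phi|^q$. By the radial equation, every critical point of
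this $\phi$ is a strict local maximum in $r=|y|$, so the origin is the only one.
In both cases $\cL_b\phi\le0$, with strict inequality for $y\neq0$. Also
$\cL_b\Gamma(0)=a-d(2a+\frac12)<0$. With \eqref{barrier}, we see that for small
$\e$ the function $\Psi=\phi+\e\Gamma$ satisfies $\cL_b\Psi\le-c\ly^{-a-1/2}$.

We have $H(\xi+\eta)-H(\xi)-\nabla H(\xi)\cdot\eta\le C|\eta|^q$ and
$|\nabla\Psi|^q\le C\ly^{-a-2}$. So there is $\mu_0>0$ such that $f_-+\mu\Psi$ is
a strict stationary supersolution of \eqref{w} for $0<\mu\le\mu_0$.

If $g$ is close to $f_-$ in $X$, then $w(s)\le f_-+\mu_0\Psi$ for all $s$, so
$g\in\cK$. Let $\mu$ be the supremum of $(h-f_-)(y)/\Psi(y)$ over $h\in\omega(g)$
and $y\in\RR^d$. If $\mu>0$, it is attained, by compactness in $X$. A solution
$\tilde w$ as in Lemma~\ref{compact} then touches $f_-+\mu\Psi$ from below, which
is impossible. Thus $\mu\le0$, and $\omega(g)=\{f_-\}$ by \eqref{above}.
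\end{proof}

\begin{lemma}\label{order}
If $g_1\in X$, $g_2\in\cK$, $g_1\le g_2$ and $g_1\ne g_2$, then $g_1\in\cD$.
\end{lemma}

\begin{proof}
Let $w_i(s)=S_sg_i$. Both are bounded. Suppose that $g_1\notin\cD$, so that
$f_-\notin\omega(g_1)$. Put $b=\nabla H(\nabla w_1)$, which is bounded for
$s\ge1$. Let $T_n$ be the evolution operator of $\partial_s-\cL_b$ from time $n$
to time $n+1$. By convexity of $H$ and the strong maximum principle, the bounded
function $z=w_2-w_1$ satisfies
\[
z(n)>0,\qquad z(n+1)\ge T_nz(n).
\]
We shall construct a growing subsolution with compact support.

The function $\zeta=w_1-f_-$ solves $\zeta_s=\cL_b\zeta-P$, where
$P=H(\nabla f_-)-H(\nabla w_1)+b\cdot\nabla\zeta$. By strict convexity, $P\ge0$,
and $P$ vanishes only where $\nabla\zeta=0$. Hence
$r_n=T_n\zeta(n)-\zeta(n+1)\ge0$ is the value at time $n+1$ of the solution of
$r_s=\cL_br+P$ with $r(n)=0$. We claim that
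\begin{equation}\label{rn}
\liminf_{n\to\infty}\ \inf_{B_R}r_n>0\qquad\text{for every }R .
\end{equation}
Otherwise, along a subsequence of time translates, $r$ converges to a nonnegative
solution of the limit equation which vanishes somewhere at the final time. By the
strong maximum principle this limit is zero, and so is the limit of $P$. The
limit of $w_1$ is then $f_-$, a contradiction.

Next, by \eqref{power}, the function
$\ly^{-a}+e^{-\tau/4}\ly^{-a-1/2}+e^{C\tau}\ly^{-a-1}$, with
$\tau=s-n\in[0,1]$, is a supersolution of $\partial_s-\cL_b$ for large $C$. So
there are $C_1$ and $R_1$, independent of $n$, such that
\[
T_n\Gamma\le\Gamma+C_1\mathbf 1_{B_{R_1}} .
\]
By \eqref{above}, $\liminf_n\sup\zeta(n)>0$. Using \eqref{rn}, fix $\e>0$ so
small that, for large $n$, we have $\e C_1\mathbf 1_{B_{R_1}}\le r_n/2$ and
$\eta_n=(\zeta(n)-\e\Gamma)_+$ satisfies $\|\eta_n\|_\infty\ge\e$. By compactness
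in $X$, the $\eta_n$ are uniformly bounded and supported in a fixed ball.
Therefore, by \eqref{rn} again, there are $\kappa>0$ and $n_0$ such that
\[
T_n\eta_n\ge\big(\zeta(n+1)-\e\Gamma+r_n/2\big)_+\ge(1+\kappa)\eta_{n+1},
\qquad n\ge n_0 .
\]
Since $z(n_0)\ge c\,\eta_{n_0}$ for some $c>0$, we get
$z(n)\ge c(1+\kappa)^{n-n_0}\eta_n$. This contradicts the boundedness of $z$.
\end{proof}

We shall see that (A) means $g\in\cD$ and (B) means $g\in\cK\setminus\cD$.

\begin{lemma}\label{sharp}
With these types, (S1)--(S3) hold in $X$, and in its subspace $X\cap L^1$.
\end{lemma}

\begin{proof}
If $g$ is interior to $\cK$, then $g+\e G_1\in\cK$ for some $\e>0$, so $g\in\cD$
by Lemma~\ref{order}. As $\cD$ is open and nonempty, it is the interior of the
closed convex set $\cK$. This gives (S1), and Lemma~\ref{order} gives (S2). Since
$0\in\cK$, property (S3) follows from convexity and Theorem~\ref{thH}(iv) as soon
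as $\lambda g\in\cD$ for some $\lambda>0$. This is clear if $q>q_*$, because then
$0\in\cD$.

Let $q<q_*$ and $m=\int g<0$. Then $e^{(d-a)s/2}e^{s\cL}g\to mG_1$ in $X$.
Indeed, in \eqref{semi} the region $|x|\le e^{s/2}$ is handled by dominated
convergence, and the rest contributes $O(e^{(d-a)s/2})$ in $X$. As $mG_1\in\cD$,
we can fix $s$ such that $e^{(d-a)s/2}e^{s\cL}g\in\cD$. By Lemma~\ref{short},
$\lambda^{-1}S_s(\lambda g)\to e^{s\cL}g$ in $X$ as $\lambda\to0$. So, for small
$\lambda$, $S_s(\lambda g)=\mu h$ with $h\in\cD$ and
$\mu=\lambda e^{(a-d)s/2}\le1$. By convexity $\mu h\in\cD$, whence
$\lambda g\in\cD$.
\end{proof}

\section{Diffusion-dominated case and its threshold}

\begin{theorem}\label{thD}
Let $d\ge1$ and $q_*<q<2$. There is exactly one nonzero localized self-similar
solution $V$. It is negative and radially symmetric. For every
$U_0\in X\cap L^1$, exactly one of the following holds, the limits being valid
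for all $p\in[1,\infty]$.
\begin{itemize}
\item[(A)] $\nabla U\in L^q(\RR^d\times(0,\infty))$ and
$t^{d/2}|U-I_\infty G|_{p,t}\to0$, where
$I_\infty=\int U_0-\int_0^\infty\!\!\int|\nabla U|^q$.
\item[(B)] $t^{a/2}|U-V|_{p,t}\to0$.
\item[(H)] $\sigma>0$.
\end{itemize}
The transition is sharp in $X\cap L^1$.
\end{theorem}

For $d=1$ and $3/2<q<2$, this covers every datum satisfying \eqref{as}, and (B)
gives $t^{(1-1/p)/2+a/2}\|u(t)-V_x(t)\|_p\to0$. By uniqueness, $V$ is the
solution found in \cite{BSW}. No symmetry of $U_0$ is assumed. The proof rests on
the next lemma, which combines Aleksandrov's reflection with Sturm's comparison
of sign changes (see \cite{Ma}).

\begin{lemma}\label{sturm}
Let $w_1,w_2$ be nonnegative solutions of \eqref{w}, defined for all $s\in\RR$
and satisfying \eqref{gauss}. Then they are radial, and $w_1(0)\le w_2(0)$ or
$w_2(0)\le w_1(0)$.
\end{lemma}

\begin{proof}
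The functions $v_i(x,t)=t^{-a/2}w_i(xt^{-1/2},\ln t)$ solve the equation in
\eqref{v} for $t>0$. As $t\to0$, they tend to zero uniformly outside each
neighborhood of the origin.

Let $\Pi$ be a closed half-space which does not contain $0$, and let $x^*$ be the
reflection of $x$ in $\partial\Pi$. By the maximum principle in $\Pi$,
\[
v_i(x,t)-v_i(x^*,t)\le\sup_\Pi v_i(\e),\qquad x\in\Pi,\quad 0<\e<t .
\]
Letting $\e\to0$, we obtain $v_i(x,t)\le v_i(x',t)$ whenever $|x|>|x'|$. So $v_i$
is radial and nonincreasing in $r=|x|$.

Say that a radial function $z$ has property (P) if there are no $r_1<r_2$ with
$z(r_1)<0<z(r_2)$. This property passes to pointwise limits. It is also preserved
in time by the difference $z$ of two radial solutions with bounded Lipschitz
data. Indeed, suppose that $z(r_1,t)<0<z(r_2,t)$ with $r_1<r_2$. By the maximum
principle, these two points are joined to the initial time by paths in
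$[0,\infty)\times[0,t]$ along which $z<0$ and $z>0$, respectively. The paths
cannot cross, so $z(0)$ violates (P).

Fix $\tau,\delta>0$ and let $k(r)=\delta+v_2(\max\{r,\delta\},\tau)$. For small
$\e$, the function $v_1(\e)-k$ is nonincreasing on $[0,\delta]$ and negative on
$[\delta,\infty)$. So it has (P), and so does the difference of the corresponding
solutions at time $1$. Let successively $\e\to0$, $\delta\to0$ and $\tau\to0$,
using the $L^\infty$-contraction. We find that $v_1(1)-v_2(1)$ has (P). By
symmetry, so has $v_2(1)-v_1(1)$. Hence this difference does not change sign.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thD}]
The set $\cK\setminus\cD$ is closed and invariant, and it is nonempty by
Lemma~\ref{sharp}. So it contains the union $\Omega$ of the sets $\omega(g)$,
$g\in\cK\setminus\cD$. By \eqref{above} and Lemma~\ref{sturm}, any two elements
of $\Omega$ are ordered. By Lemma~\ref{order}, they are equal. Thus
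$\Omega=\{f_+\}$, where $f_+$ is a nonzero, nonnegative, radial stationary
solution of \eqref{w}, and $S_sg\to f_+$ in $X$ for every $g\in\cK\setminus\cD$.
The strong maximum principle gives $f_+>0$. Any nonzero stationary solution in
$X$ belongs to $\cK\setminus\cD$, hence equals $f_+$. We set
$V(x,t)=-t^{-a/2}f_+(xt^{-1/2})$. It remains to obtain the stated norms.

Let $g\in(\cK\setminus\cD)\cap L^1$ and $z=w-f_+$. By Lemma~\ref{short}, $z(s)\to0$
in $W^{1,\infty}$, and $\|\nabla z(s+\tau)\|_1\le C\tau^{-1/2}\|z(s)\|_1$ for
$0<\tau\le1$. Since
$|z_s-\cL z|\le C|\nabla f_+|^{q-1}|\nabla z|+C|\nabla z|^q$, the Duhamel formula
gives
\[
\|z(s+1)\|_1\le\big(e^{(a-d)/2}+o(1)\big)\|z(s)\|_1+o(1).
\]
As $a<d$, we get $z(s)\to0$ in $L^1$, and then in $W^{1,1}$. This is (B).

Let $g\in\cD\cap L^1$. By Lemma~\ref{short}, with
$\delta(s)=C\|w(s)\|_\infty^{1-1/q}\to0$,
\[
\|w(s+1)\|_1\le\big(e^{(a-d)/2}+\delta(s)\big)\|w(s)\|_1,\qquad
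\|w(s+1)\|_\infty\le C\|w(s)\|_1+\delta(s)\|w(s)\|_\infty .
\]
Both norms decay exponentially, so $\sum_n\delta(n)<\infty$. The same
inequalities then show that $\hat w=e^{(d-a)s/2}w$ is bounded in
$L^1\cap L^\infty$. In particular $\|v(t)\|_1\le C$, and $\nabla v\in L^q$ by
\eqref{mass}. From
\[
\|v(t)-e^{(t-\tau)\Delta}v(\tau)\|_1\le\int_\tau^\infty\!\!\int|\nabla v|^q
\]
we deduce that $\hat w(s)\to-I_\infty G_1$ in $L^1$. By Lemma~\ref{short},
$\hat w(s+1)-e^{(d-a)/2}e^{\cL}\hat w(s)\to0$ in $W^{1,1}\cap W^{1,\infty}$, and
(A) follows. Sharpness is Lemma~\ref{sharp}.
\end{proof}

\section{Convergence towards very singular solutions}

\begin{theorem}\label{thW}
Let $d\ge1$ and $1<q<q_*$. For every $U_0\in X$, exactly one of the following
holds.
\begin{itemize}
\item[(A)] $t^{a/2}|U-W|_{p,t}\to0$ for all $p\in[1,\infty]$.
\item[(B)] $0<\liminf_{t\to\infty}t^{a/2}\|U(t)-W(t)\|_\infty$ and
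$\|U(t)\|_\infty=O(t^{-a/2})$.
\item[(H)] $\sigma>0$.
\end{itemize}
The transition is sharp in $X$. If $d=1$, then in case (B) there is a localized
self-similar solution $\Phi$, which either vanishes identically or changes sign,
such that
\[
t^{a/2}|U-\Phi|_{p,t}\to0,\qquad p\in[1,\infty].
\]
If $d=1$ and $q<4/3$, sign-changing limits $\Phi$ do occur.
\end{theorem}

Since $a>d$, Lemma~\ref{short} turns convergence of $w(s)$ in $X$ into
convergence in $W^{1,1}\cap W^{1,\infty}$. The trichotomy and its sharpness
therefore follow from Section~3. From now on in this section, $d=1$. Let $\cE$ be
the set of solutions $f\in X$ of
\begin{equation}\label{ode}
f''+\frac y2f'+\frac a2f+|f'|^q=0 .
\end{equation}
We show that $\cE$ is countable, and then use a Lyapunov functional constructed
by Zelenyak's method \cite{Ze}.

\begin{lemma}\label{count}
The set $\cE$ is countable.
\end{lemma}

\begin{proof}
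Each $f\in\cE$ lies in $\cK$ and satisfies $f\ge f_-$ by \eqref{above}. So
\eqref{gauss} holds uniformly on $\cE$, and $\cE$ is compact.

We first parametrize the tails. For large $R$, we look for a solution of
\eqref{ode} on $[R,\infty)$ of the form $f_\beta=\beta\exp(-\int_R^yh)$, with
$h=y/2+k$. Writing $\mu=\operatorname{sign}(\beta)|\beta|^{q-1}$, it suffices to
solve
\[
k(y)=-\int_y^\infty e^{(y^2-\xi^2)/4}
\Big(k^2+\frac{a-1}2+\mu h^qe^{-(q-1)\int_R^\xi h}\Big)(\xi)\,d\xi .
\]
Allow $k$ and $\mu$ to be complex, with $\|k\|_\infty\le1$ and $|\mu|<R^{-q}$.
Then $|h|\le y$ and $\operatorname{Re}h\ge R/4$. So the expression in parentheses
is bounded, and Lipschitz with respect to $k$, uniformly in $R$. The kernel has
integral at most $2/R$. For large $R$ the map is a contraction, and its fixed
point is holomorphic in $\mu$. We obtain real solutions $f_\beta$ for
$|\beta|<\beta_0=R^{-q'}$, with Gaussian decay and $|f_\beta'|\le1$. For
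$\beta\ne0$, the slope $\Theta(\beta)=f_\beta'(R)$ is nonzero and real analytic.

Take $R$ so large that all $f\in\cE$ satisfy $|f|\le\beta_0/2$ and $|f'|\le1$ for
$|y|\ge R$. If $f\in\cE$ and $\beta=f(R)$, then $\cL_b(f-f_\beta)=0$ on
$[R,\infty)$ with $|b|\le q$. By \eqref{barrier}, $(f-f_\beta)/\Gamma$ has no
positive maximum and no negative minimum, so $f=f_\beta$. The same applies to
$f(-y)$. Thus $f\mapsto f(R)$ is a bijection from $\cE$ onto a compact set
$\Sigma\subset(-\beta_0,\beta_0)$, and $f(\pm R)\ne0$ unless $f\equiv0$.

Continue $f_\beta$ to the left. Near a nonzero point of $\Sigma$, the set
$\Sigma$ is the zero set of
\[
\beta\mapsto f_\beta'(-R)+\Theta(f_\beta(-R)).
\]
This function is real analytic there. Indeed, \eqref{ode} is analytic where
$f'\ne0$, and the zeros of $f'$ are simple, since $f''=-af/2\ne0$ at these
points. Near such a zero, take $p=f'$ as independent variable:
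\[
\frac{dy}{dp}=-\frac1F,\qquad\frac{df}{dp}=-\frac pF,\qquad
F=\frac{yp}2+\frac{af}2+|p|^q .
\]
The right-hand sides are continuous in $p$ and holomorphic in $(y,f)$. So the
passage between the transversal sections $p=\pm\delta$ is analytic.

Consequently, every nonzero accumulation point of $\Sigma$ is an interior point.
If there were positive accumulation points, this would be absurd for the largest
one. Negative ones are excluded in the same way. Hence $\Sigma$ is countable.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thW}]
\emph{A Lyapunov functional.} Let $g\in\cK$, and let $B$ bound $|w_y|$ for
$s\ge1$. Let $\tilde H\in C^1(\RR)$ coincide with $H$ on $[-B,B]$ and be affine
on each side of this interval. Put $F(y,w,p)=yp/2+aw/2+\tilde H(p)$. Given
$(y,w,p)$, let $\varphi$ be the global solution of
$\varphi''(\xi)+F(\xi,\varphi,\varphi')=0$ with $\varphi(y)=w$ and
$\varphi'(y)=p$. Define
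\begin{gather*}
\rho(y,w,p)=\exp\Big(\frac{y^2}4+\int_0^y\tilde H'(\varphi'(\xi))\,d\xi\Big),\\
\Lambda(y,w,p)=\int_0^p(p-\xi)\rho(y,w,\xi)\,d\xi-\frac a2\int_0^w\eta\,\rho(y,\eta,0)\,d\eta,
\end{gather*}
and $J(h)=\int_\RR\Lambda(y,h,h')\,dy$. The function $\rho$ is continuous, and
$0<\rho\le e^{y^2/4+C|y|}$.

Suppose for a moment that $\tilde H$ is smooth, with $\tilde H(0)=0$.
Differentiating $\rho$ along $\varphi$ gives $\rho_y+p\rho_w=(\rho F)_p$. Hence
$\Lambda_w-\Lambda_{py}-p\Lambda_{pw}=-\rho F$, because both sides agree at $p=0$
and have the same $p$-derivative. For any smooth $w(y,s)$, it follows that
\[
\partial_s\Lambda-\partial_y(\Lambda_pw_s)=-\rho\,(w_{yy}+F)\,w_s .
\]
Once integrated over a rectangle, this identity contains no derivative of $\rho$.
By approximation it extends to $\tilde H\in C^1$ and $w\in C^{2,1}$. For a
solution $\tilde w$ with $|\tilde w_y|\le B$ which satisfies \eqref{gauss}, the
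lateral terms vanish at infinity, since $2/6>1/4$. Thus
\begin{equation}\label{lyap}
J(\tilde w(s_2))-J(\tilde w(s_1))=-\int_{s_1}^{s_2}\!\!\int_\RR\rho\,\tilde w_s^2\,dy\,ds .
\end{equation}
By \eqref{gauss}, $J$ is continuous on $\omega(g)$.

\emph{Convergence.} The functional $J$ need not be finite on the orbit of $g$
itself, so we use a standard argument on chain recurrent sets (see \cite{Be}).
Extend $J|_{\omega(g)}$ to a continuous function $\tilde J$ on $X$. Suppose that
$J$ is not constant on $\omega(g)$. By Lemma~\ref{count}, there is $c$ strictly
between its minimum and its maximum which is not a value of $J$ on
$\cE\cap\omega(g)$. By \eqref{lyap}, $J(S_1h)<c$ whenever $h\in\omega(g)$ and
$J(h)\le c$. By compactness, for all large $s$, the inequality
$\tilde J(w(s))\le c$ implies $\tilde J(w(s+1))<c$. Since
$\liminf\tilde J(w(s))<c$, there is $s_0$ such that $\tilde J(w(s_0+n))\le c$ for
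all $n\ge0$. Every element of $\omega(g)$ has the form $S_\tau h$, where
$\tau\in[0,1]$ and $h$ is a limit point of this sequence. So $J\le c$ on
$\omega(g)$, a contradiction.

Therefore $J$ is constant on $\omega(g)$, and $\omega(g)\subset\cE$ by
\eqref{lyap}. Being connected and countable, $\omega(g)$ is a single point $f$.
In case (B) we have $f\in\cK\setminus\cD$. Nonzero nonpositive data lie in $\cD$,
and nonzero nonnegative data lie outside $\cK$ by Theorem~\ref{thH}(iii). So
$f\equiv0$ or $f$ changes sign.

\emph{Sign-changing limits.} Let $q<4/3$, that is, $a>2$. Put
$k_\theta=\cos\theta\,G_1+\sin\theta\,G_1'$. For $0<\e\le1$ we have
$\e k_0\notin\cK$ and $\e k_\pi\in\cD$. So
$g_\e=\e k_{\theta(\e)}\in\cK\setminus\cD$ for some $\theta(\e)$. By
\eqref{apriori}, \eqref{grad} and the Lipschitz bound on $g_\e$, one constant $B$
bounds $|w_y|$ for all $s\ge0$ and all $\e$. As $g_\e$ is smooth with Gaussian
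decay, the proof of Lemma~\ref{compact} gives \eqref{gauss} on its whole orbit.
So \eqref{lyap} applies to this orbit.

Since $\rho(y,0,0)=e^{y^2/4}$, dominated convergence gives, uniformly in
$\theta$,
\[
\lim_{\e\to0}\e^{-2}J(\e k_\theta)=-\frac12\int_\RR e^{y^2/4}k_\theta\,\cL k_\theta\,dy .
\]
This is bounded above by a negative constant, because $G_1$ and $G_1'$ are
orthogonal eigenfunctions of $\cL$ with eigenvalues $(a-1)/2>0$ and $(a-2)/2>0$.
For small $\e$, the limit $f$ of the orbit of $g_\e$ satisfies
$J(f)\le J(g_\e)<0=J(0)$. Hence $f\not\equiv0$.
\end{proof}

\section{The critical exponent}

\begin{theorem}\label{thC}
Let $d\ge1$, $q=q_*$, $\nu\in(0,1]$ and
$Y=L^1(\langle x\rangle^\nu dx)\cap L^\infty$. Put
$M_*=(d+1)^{d+1}\|\nabla G_1\|_q^{-(d+2)}$. For every $U_0\in X\cap Y$, exactly
one of the following holds, the estimates being valid for all $p\in[1,\infty]$.
\begin{itemize}
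\item[(A)] $t^{d/2}\big|(\ln t)^{d+1}U-M_*G\big|_{p,t}\to0$.
\item[(B)] $t^{d/2}|U|_{p,t}=O(t^{-\kappa})$ for some $\kappa>0$.
\item[(H)] $\sigma>0$.
\end{itemize}
The transition is sharp in $X\cap Y$.
\end{theorem}

For nonzero $U_0\ge0$, the behavior (A) and the constant $M_*$ are due to Gallay
and Laurençot \cite{GL}, who used a center manifold. We use an invariant cone, in
the spirit of \cite{FK}.

\begin{proof}
Here $a=d$. The mass $m(s)=\int w(s)$ satisfies $m'=\|\nabla w\|_q^q$. If
$g\in\cK\cap Y$, then $m\le0$ by Theorem~\ref{thH}(iii). So
$\int_0^\infty\|\nabla w\|_q^q\,ds<\infty$, and Lemma~\ref{compact} gives
$\|w(s)\|_\infty\to0$.

Write $w=mG_1+\psi$ and $\ell=\|\psi\|_Y$. By \eqref{semi} and
$\|G(\cdot-x,t)-G(\cdot,t)\|_Y\le C|x|^\nu$ for $1/2\le t\le1$, we have
$\|e^{s\cL}h\|_Y\le Ce^{-\nu s/2}\|h\|_Y$ when $s\ge1$ and $\int h=0$. Fix $T\ge1$
with $Ce^{-\nu T/2}\le1/4$, and use the index $n$ for values at time $nT$. If
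$\|w_n\|_\infty\le1$, Lemma~\ref{short} gives, with
$\delta_n=C\|w_n\|_\infty^{1-1/q}$,
\begin{equation}\label{cone}
0\le m_{n+1}-m_n\le\delta_n(|m_n|+\ell_n),\qquad
\ell_{n+1}\le\tfrac14\ell_n+\delta_n(|m_n|+\ell_n).
\end{equation}
If $\ell_n<-m_n$ and $\delta_n\le1/8$, it follows that
\begin{equation}\label{ratio}
\ell_{n+1}<-m_{n+1}\le-m_n,\qquad
\frac{\ell_{n+1}}{|m_{n+1}|}\le\frac{\ell_n/(4|m_n|)+2\delta_n}{1-2\delta_n}.
\end{equation}
So, for small $\eta$, the open set $\cO=\{\ell<-m<\eta\}$ is invariant under
$S_T$. Let $\cD$ now denote the set of $g\in X\cap Y$ such that $S_{nT}g\in\cO$
for some $n$. It is open and contained in $\cK$.

If $g\in\cD$, then $\delta_n\to0$, and $\ell_n/|m_n|\to0$ by \eqref{ratio}. By
Lemma~\ref{short}, $w(s)/m(s)\to G_1$ in $W^{1,1}\cap W^{1,\infty}$. Hence
$m'=(\|\nabla G_1\|_q^q+o(1))|m|^q$ with $m<0$. Since $q-1=1/(d+1)$, integration
gives $s^{d+1}m(s)\to-M_*$. This is (A).

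Let $g\in(\cK\cap Y)\setminus\cD$. Suppose that $\ell_n<-m_n$ for some large $n$.
Then \eqref{ratio} applies from that index on and gives $\ell_n/|m_n|\to0$. So
$|m_n|\le C\|w_n\|_\infty\to0$ and the orbit enters $\cO$, which is excluded.
Thus $|m_n|\le\ell_n$ for all large $n$, and $\ell_{n+1}\le\ell_n/2$ by
\eqref{cone}. With Lemma~\ref{short}, this gives (B).

Next, the conclusion of Lemma~\ref{order} holds in $X\cap Y$. Suppose that
$g_1\le g_2\in\cK$, $g_1\ne g_2$ and $g_1\notin\cD$. Then $z=w_2-w_1$ is positive,
and $\int z(s)\le-\int w_1(s)$ decays exponentially. But Lemma~\ref{short} in
$L^1$ gives $\int z(s+1)\ge(1-o(1))\int z(s)$, a contradiction.

Finally, if $\int g<0$, then $e^{nT\cL}g$ satisfies $\ell<-m$ for some $n$. By
Lemma~\ref{short}, $S_{nT}(\lambda g)\in\cO$ for small $\lambda>0$. The first
paragraph of the proof of Lemma~\ref{sharp} now gives (S1)--(S3).
\end{proof}

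\noindent
{\bf Remarks.} (a) The data left out of (S3) have the same type along their whole
ray. A nonzero $U_0\ge0$ is of type (A), by comparison with the zero solution in
Lemma~\ref{order} or in its critical version. For $q\le q_*$, a nonzero $U_0$
with $\int U_0\le0$ is of type (H).

(b) Three questions are not settled here. When $I_\infty=0$, when $\Phi\equiv0$,
and in case (B) of Theorem~\ref{thC}, we do not identify the next term of the
expansion. We do not know whether sign-changing localized self-similar solutions
exist for $d=1$ and $4/3\le q<3/2$. For $d\ge2$ and $q<q_*$, the rescaled orbits
of type (B) are relatively compact, but we have not proved that they converge.

\end{document}
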